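\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{que}[definition]{Question}
\theoremstyle{definition}
\newtheorem{ex}[definition]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bj}{\mathbf{j}}

\title{A converse to the Farahat--Higman theorem:\\
the towers of finite groups with polynomial structure coefficients}
\author{Claude}
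\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{State of the art}

The center of a group algebra has a basis of class sums, and a double coset algebra has a basis of double coset sums. The entries of their multiplication tables are called \emph{structure coefficients}. They are hard to compute, but in a sequence of groups indexed by $n$ they may depend on $n$ in a simple way.

The first result of this kind is due to Farahat and Higman \cite{FH59}: the structure coefficients of the center of $\C[\cS_n]$ are polynomials in $n$. Ivanov and Kerov \cite{IK99} proved it again with partial permutations. Wang \cite{Wan04} extended it to the wreath products $\Gamma\wr\cS_n$; see also \cite{Ryb21}. For the pair $(\cS_{2n},\cB_n)$, where $\cB_n$ is the hyperoctahedral group, the corresponding statement was studied in \cite{AC12}, \cite{DF16} and \cite{Tou14}. \"Ozden \cite{Ozd19} treated the pairs $(\cS_{kn},\cS_k\wr\cS_n)$. The linear and classical groups over $\mathbb F_q$ behave differently, since there the relevant variable is $q^n$; see \cite{Mel14} and \cite{KR21}.

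Tout \cite[Chapter 4]{Tou14} looked for the common cause of these results. He gave a list of hypotheses H.0 to H.6 on a sequence of pairs $(G_n,K_n)$ which controls the dependence on $n$. Apart from H.0, they concern only the subgroups $K_n$, and he checked them for the symmetric and hyperoctahedral groups. He also asked whether pairs built from $\cS_{kn}$ with $k\geq3$ are related to symmetric functions, as $(\cS_{2n},\cB_n)$ is.

All these works start from groups and deduce polynomiality. We consider the opposite problem, which is to find all the sequences of groups for which polynomiality in $n$ holds. We solve it for sequences equipped with a block sum and with permutations of the blocks. We know of no earlier result in this direction.

Our statements have models in other subjects: Gromov's theorem on groups of polynomial growth \cite{Gro81}, and Macpherson's gap theorem for orbits of infinite permutation groups \cite{Mac85}. The calculus of supports that we use is that of nominal sets \cite{Pit13}. Our construction of points from generic elements is in the spirit of the coordinatization theorem of Cherlin, Harrington and Lachlan \cite{CHL85}. We use neither these theorems nor the classification of finite simple groups.

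\section*{Abstract}

We classify the towers of finite groups $(K_n)$ whose structure coefficients are polynomial in $n$. One coefficient decides the question. If the number of conjugates of a transposition in $K_n$ is eventually a polynomial, then the tower embeds in $(\cS_{kn})$ for some $k$. Conversely, such an embedding makes the normalized structure coefficients of every pair of towers $(G_n,K_n)$ eventually polynomial.

Section~\ref{sec:frame} states this result. Section~\ref{sec:poly} proves that the condition is sufficient, which is the easier half. Section~\ref{sec:points} constructs, from the conjugacy classes of an abstract tower, a set of points on which it acts faithfully. Section~\ref{sec:proof} completes the proof.

Section~\ref{sec:appl} gives two applications to towers satisfying Tout's hypothesis H.3. First, the number of conjugates of a transposition is either eventually polynomial or at least $c\,2^n/\sqrt n$. Second, if $\Gamma\wr\cS_n$ has asymptotically as many double cosets in $G_n$ as there are partitions of $n$, then the coset space is the set of permutations or the set of perfect matchings.

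\section{General framework: definitions and main theorem}\label{sec:frame}

This section describes the sequences of groups that we consider and states the classification.

\subsection{Hypotheses and definitions}

Let $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Let $\cS=\bigcup_n\cS_n$ be the group of permutations of $\N$ that move finitely many integers.

\begin{definition}\label{def:tower}
A \emph{tower} is an increasing sequence of finite groups $K_1\leq K_2\leq\cdots$, with compatible embeddings $\cS_n\leq K_n$, that satisfies the following condition. For all $m,n$ and all $\sigma\in\cS$ with $\sigma[m]\cap[n]=\emptyset$, the subgroups $K_n$ and $\sigma K_m\sigma^{-1}$ commute elementwise and intersect trivially.
\end{definition}

We write $K$ both for the tower and for the union of the $K_n$. A \emph{subtower} of $G$ is a tower $K$ with $K_n\leq G_n$ and the same subgroups $\cS_n$. Definition~\ref{def:tower} says that the $K_n$ form a symmetric monoidal groupoid with injective block sums $K_m\times K_n\to K_{m+n}$. This is the usual setting for stability theorems; compare \cite{RW17}.

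For $I\subset\N$ of size $n$, put $K_I=\sigma K_n\sigma^{-1}$, where $\sigma[n]=I$, and put $K_\emptyset=1$. This does not depend on $\sigma$, because a permutation preserving $[n]$ is the product of an element of $\cS_n$ and an element commuting with $K_n$. If $I\cap J=\emptyset$, then $K_I$ and $K_J$ commute and intersect trivially.

\begin{ex}
For a finite nonempty set $P$, the groups $\Sym(P\times[n])$ form a tower in which $\cS_n$ acts on the second coordinate. With $k=|P|$, we denote it by $(\cS_{kn})$. Other examples are $\Gamma\wr\cS_n$, the reflection groups $G(m,p,n)$, and the groups $GL_n(R)$ and $Sp_{2n}(R)$ for a nonzero finite commutative ring $R$. The product of two towers is a tower, with $\cS_n$ embedded diagonally.
\end{ex}

\begin{definition}
A tower is \emph{saturated} if $K_I\cap K_J=K_{I\cap J}$ for all finite sets $I$ and $J$.
\end{definition}

\begin{rem}
In any tower, the subgroups $K_n^k=K_{[n]\setminus[k]}$ satisfy the hypotheses H.1 and H.2 of \cite{Tou14}. Hypothesis H.3, which reads $K_{n+1}^k\cap K_n=K_n^k$, is the case $|I\setminus J|=1$ of saturation. It implies the general case by removing the elements of $I\setminus J$ one at a time. We assume saturation only in Section~\ref{sec:appl}.
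\end{rem}

Let $K$ be a subtower of $G$. For $x\in G_n$, let $[x]_n$ be the sum of the elements of $K_nxK_n$. The coefficient of $[z]_n$ in $[x]_n[y]_n$ counts the pairs $(a,b)\in K_nxK_n\times K_nyK_n$ with $ab=z$. The group $K_n$ acts freely on these pairs by $(a,b)\mapsto(au,u^{-1}b)$. The coefficient therefore equals
\[
|K_n|\,c_{xy}^z(n)
\]
for an integer $c_{xy}^z(n)$, which we call the \emph{normalized structure coefficient}. For fixed $x,y,z\in G$ it is defined for all large $n$.

For the pair $(K\times K,\diag K)$ and the elements $(x,1),(y,1),(z,1)$, this integer is the structure coefficient of the center $Z(\C[K_n])$ attached to the classes of $x,y,z$; see \cite[Chapter 1]{Tou14}.

Throughout, $\tau$ is the transposition $(1\;2)$. We denote by $D_n$ its conjugacy class in $K_n$, and by $D=\bigcup_nD_n$ its class in $K$. The number $|D_n|$ is itself a structure coefficient: it is the coefficient of the identity in the square of the class sum of $\tau$. A sequence is \emph{eventually polynomial} if it agrees with a polynomial for all large $n$.

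\subsection{Main result}

\begin{theorem}\label{th:main}
For a tower $K$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The number $|D_n|$ is eventually polynomial.
\item[(b)] Every structure coefficient of $Z(\C[K_n])$ is eventually polynomial.
\item[(c)] For every tower $G$ containing $K$, every normalized structure coefficient of $\C[K_n\backslash G_n/K_n]$ is eventually polynomial.
\item[(d)] The index $[K_n:K_{n-1}]$ is bounded by a polynomial in $n$.
\item[(e)] For some $k$, the tower $K$ is isomorphic to a subtower of $(\cS_{kn})$.
\end{enumerate}
\end{theorem}

The groups that occur have the following form.

\begin{theorem}\label{th:form}
Suppose that $K$ satisfies these conditions. Then there are positive integers $a_1,\dots,a_s$ and $k_1,\dots,k_s$ such that $K$ is a subtower of
\[
\prod_{i=1}^s\cS_{a_i}\wr\cS_{k_in},
\]
and such that, for large $n$, the image of $K_n$ in $\prod_i\cS_{k_in}$ contains the product of the alternating groups. Moreover, there are an integer $a\geq1$ and a rational number $c>0$ such that
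\[
|K_n|=c\,a^n\prod_{i=1}^s(k_in)!\qquad\text{for all large $n$.}
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}.

\begin{ex}\label{ex:slow}
Let $A_1\leq A_2\leq\cdots$ be finite groups. The groups $A_n\wr\cS_n$ form a tower with $|D_n|=|A_n|\binom n2$. Taking $A_n$ cyclic of order $2^{\lfloor\log_2n\rfloor}$ shows that a polynomial upper bound would not be enough in condition (a).
\end{ex}

\section{Polynomiality for towers of permutations}\label{sec:poly}

Here we show that (e) implies the other four conditions. The idea of recording an element of $K_n$ only by its restriction to a bounded set comes from \cite{IK99} and \cite{Tou14}. The additional point is that no further hypothesis on the tower is needed.

In this section $K_n\leq\Sym(P\times[n])$, with $P$ finite. We call $P\times\{i\}$ the \emph{level} $i$. Let $E_r$ be the set of restrictions to $P\times[r]$ of the elements of $K$. The group $K$ acts transitively on $E_r$ by composition.

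\begin{lem}\label{lem:sat}
For $n$ large, every element of $K$ that fixes all points outside $P\times[n]$ belongs to $K_n$.
\end{lem}

\begin{proof}
Let $\widehat K_n$ be the finite group of these elements. Since $P$ is finite, $\cS$ has finitely many orbits on $E_1$. Choose $m\geq2$ such that each orbit contains the restriction of an element of $K_m$.

Let $n\geq m$ and $g\in\widehat K_n$. On level $1$, the element $g\,(1\;n)$ agrees with $\sigma x$ for some $x\in K_m$ and $\sigma\in\cS$. Both $x$ and $\sigma x$ send level $1$ into $P\times[n]$, so we may take $\sigma\in\cS_n$. Then $\sigma x\,(1\;n)$ belongs to $K_n$ and agrees with $g$ on level $n$. Hence $\widehat K_n=K_n\widehat K_{n-1}$, and by induction $\widehat K_n=K_n\widehat K_{m-1}$. The finite group $\widehat K_{m-1}$ is contained in $K_n$ for large $n$.
\end{proof}

\begin{prop}\label{prop:poly}
Condition (e) implies conditions (a), (b), (c) and (d).
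\end{prop}

\begin{proof}
Fix $r$. The pointwise stabilizer of $[r]$ in $\cS$ has finitely many orbits on $E_r$. Represent them by the restrictions of $u_1,\dots,u_h\in K$. Let $s_i$ be the number of levels greater than $r$ that meet $u_i(P\times[r])$.

For $n$ large, the elements of the $i$-th orbit with values in $P\times[n]$ are the restrictions of the $\sigma u_i$ with $\sigma\in\Sym([n]\setminus[r])$. Their number is the falling factorial $(n-r)_{s_i}$. By Lemma~\ref{lem:sat}, two elements of $K_n$ have the same restriction exactly when they lie in the same left coset of $K_{[n]\setminus[r]}$. Therefore
\begin{equation}\label{eq:dec}
K_n=\bigsqcup_{i=1}^h\Sym([n]\setminus[r])\,u_i\,K_{[n]\setminus[r]},
\qquad [K_n:K_{n-r}]=\sum_{i=1}^h(n-r)_{s_i}.
\end{equation}
This proves (d). It also shows that the proportion of $K_n$ lying in the $i$-th piece is a rational function of $n$.

Let $G$ contain $K$, and let $x,y,z\in G_r$. Denote by $\pi_{xy}^z(n)$ the proportion of elements $u\in K_n$ with $xuy\in K_nzK_n$. If $u=\sigma u_iw$ as in \eqref{eq:dec}, then $xuy=\sigma\,(xu_iy)\,w$. So the condition on $u$ is equivalent to $xu_iy\in K_nzK_n$. Once true, this remains true for larger $n$. Hence $\pi_{xy}^z(n)$ is eventually a rational function with rational coefficients. The same holds for
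\[
v_x(n):=\frac{|K_nxK_n|}{|K_n|}=\frac1{\pi_{x,x^{-1}}^1(n)}.
\]

Let $e$ be the average of the elements of $K_n$. We have $[x]_n=v_x(n)\,|K_n|\,exe$, and $exeye$ is the average of $e\,xuy\,e$ over $u\in K_n$. It follows that
\[
c_{xy}^z(n)=\frac{v_x(n)\,v_y(n)}{v_z(n)}\,\pi_{xy}^z(n).
\]
An element of $\mathbb Q(n)$ that takes integer values at all large integers is a polynomial. This proves (c). Taking $G=K\times K$ gives (b), and (a) is a special case of (b).
\end{proof}

\section{The points of a tower}\label{sec:points}

We now start from an abstract tower and look for a set that it permutes. The following picture guides the construction. In $\cS_{kn}$, a conjugate of a given permutation is as spread out as possible when its moved points lie on distinct levels. If all these levels but one are sent far away, a single point remains visible. We carry out this operation using only conjugation in $K$.

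\subsection{Supports}

A finite set $I$ \emph{supports} $g\in K$ if $g$ commutes with every element of $\cS$ that fixes $I$ pointwise. Every element of $K_I$ is supported by $I$. The pointwise stabilizers of $I$ and $J$ in $\cS$ generate that of $I\cap J$, so $g$ has a smallest support, denoted by $\supp g$. We have
\[
\supp(\sigma g\sigma^{-1})=\sigma(\supp g),\qquad
\supp(g^{-1})=\supp g,\qquad
\supp(gh)\subseteq\supp g\cup\supp h,
\]
for $\sigma\in\cS$. In particular, if $j\notin\supp g$ and $i\neq j$, then $g$ commutes with $(i\;j)$ if and only if $i\notin\supp g$.

\begin{lem}\label{lem:supp}
Let $g,h\in K$.
\begin{enumerate}
\item For each finite set $F$ there is a set $I$ with $g\in K_I$ and $I\cap F\subseteq\supp g$.
\item If $\supp g=\emptyset$, then $g=1$. If $K$ is saturated, then $g\in K_{\supp g}$.
\item If $g$ and $h$ have disjoint supports, they commute.
\item If $x\in K_I$, then $\supp(xgx^{-1})\setminus I=\supp g\setminus I$.
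\item If $t\in D_m$ has support of size $s$, then $|D_n|\geq\binom ns$ for all $n\geq m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g\in K_n$. Choose $\sigma\in\cS$ that fixes $\supp g$ pointwise and sends the rest of $[n]$ outside $F$. Then $g=\sigma g\sigma^{-1}\in K_{\sigma[n]}$, which gives 1. Taking $F=[n]$ gives 2.

For 3, choose $I$ disjoint from $\supp h$ with $g\in K_I$. Then choose $J$ disjoint from $I$ with $h\in K_J$.

For 4, use $\supp(xgx^{-1})\subseteq\supp g\cup I$ and the same inclusion for conjugation by $x^{-1}$. For 5, conjugate $t$ by $\cS_n$.
\end{proof}

We say that $K$ has \emph{bounded supports} if
\[
d:=\sup_{t\in D}|\supp t|
\]
is finite. We assume this until the end of the section.

\begin{lem}\label{lem:rank}
Every conjugate of an element $g\in K$ has support of size at most $(d+1)\,|\supp g|$.
\end{lem}

\begin{proof}
Let $\supp g=\{a_1,\dots,a_s\}$ and let $x\in K_I$, where $I\supseteq\supp g$. Choose distinct $b_1,\dots,b_s$ outside $I$, and put $\sigma=\prod_i(a_i\;b_i)$. The element $g'=\sigma g\sigma$ has support $\{b_1,\dots,b_s\}$, so it commutes with $x$. Hence $xgx^{-1}=\rho g'\rho$, where $\rho=x\sigma x^{-1}$ is a product of $s$ elements of $D$.
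\end{proof}

\subsection{The action on points}

Let $C\neq\{1\}$ be a conjugacy class of $K$. Let $r=r(C)$ be the largest size of the support of an element of $C$. It is finite by Lemma~\ref{lem:rank} and positive by Lemma~\ref{lem:supp}. We call $g\in C$ \emph{generic} if $|\supp g|=r$. Put
\[
P_C=\{p\in C:\supp p=[r]\},\qquad P=\bigsqcup_{C\neq\{1\}}P_C .
\]
The set $P$ may be infinite.

For $p\in P_C$ and distinct integers $i_1,\dots,i_r$, let $p(i_1,\dots,i_r)=\sigma p\sigma^{-1}$, where $\sigma\in\cS$ sends each $a\in[r]$ to $i_a$. This does not depend on the choice of $\sigma$. Once the support of a generic element has been ordered, the element has this form for a unique $p$. We write $p(i,\bj)$, where $\bj$ lists the last $r-1$ indices and is empty if $r=1$.

\begin{lem}\label{lem:action}
Let $p\in P_C$, $x\in K_I$ and $i\in I$. Let the entries of $\bj$ lie outside $I$. Then there is a unique $(p',i')\in P_C\times I$ such that
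\begin{equation}\label{eq:action}
x\,p(i,\bj)\,x^{-1}=p'(i',\bj).
\end{equation}
The rule $x\cdot(p,i)=(p',i')$ defines an action of $K$ on $P\times\N$. In this action $\cS$ permutes the second coordinate, and $K_J$ fixes every point outside $P\times J$.
\end{lem}

\begin{proof}
Let $g=p(i,\bj)$ and $g'=xgx^{-1}$. By Lemma~\ref{lem:supp}(4), the part of $\supp g'$ outside $I$ consists of the $r-1$ entries of $\bj$. By maximality of $r$, the support of $g'$ has at most one element in $I$. If it had none, $x$ would commute with $g'$ and we would get $g'=g$. This is impossible, since $i\in\supp g$. So there is exactly one such element $i'$, which gives \eqref{eq:action}.

Two choices of $\bj$ differ by a permutation that fixes $I$ pointwise. This permutation commutes with $x$, so $(p',i')$ does not depend on $\bj$. Consequently it does not change when $I$ is enlarged. To check that we have an action, use one set $I$ for both factors of a product.

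For $\sigma\in\Sym(I)$ we have $\sigma\,p(i,\bj)\,\sigma^{-1}=p(\sigma(i),\bj)$. Finally, if $x\in K_J$ and $i\notin J$, take $I=J\cup\{i\}$. Then $x$ commutes with $p(i,\bj)$.
\end{proof}

The next proposition is the key step.

\begin{prop}\label{prop:faithful}
The action of $K$ on $P\times\N$ is faithful.
\end{prop}

\begin{proof}
Let $M$ be the kernel. We first note the following property.
\begin{equation}\label{eq:star}
\text{If $x\in M$, $g$ is generic and $|\supp x\cap\supp g|\leq1$, then $xg=gx$.}
\end{equation}
This is clear if the supports are disjoint. If they meet in $\{i\}$, write $g=p(i,\bj)$. By Lemma~\ref{lem:supp}(1) we have $x\in K_I$ for a set $I$ that avoids $\bj$, and \eqref{eq:action} applies.

Suppose that $M$ contains a class $C\neq\{1\}$. We claim that for $p\in P_C$, and for distinct $i,l$ not occurring in $\bj$,
\begin{equation}\label{eq:cocycle}
\supp\bigl(p(i,\bj)\,p(l,\bj)^{-1}\bigr)\subseteq\{i,l\}.
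\end{equation}
By symmetry under $\cS$, it is enough to prove this for $i=1$, $l=2$ and one choice of $\bj$. There is nothing to prove if $r(C)=1$. Otherwise choose pairwise disjoint lists $\bj_0,\dots,\bj_d$ that avoid $1$ and $2$, and put
\[
u_a=p(1,\bj_a),\qquad v_a=p(2,\bj_a)=\tau u_a\tau .
\]
The $u_a$ are generic and lie in $M$, so they commute with each other by \eqref{eq:star}. So do the $v_a$. Let $x=u_0\cdots u_d$ and
\[
w=(x\tau x^{-1})\,\tau=(u_0\cdots u_d)(v_0\cdots v_d)^{-1}.
\]
Since $x\tau x^{-1}\in D$, the support of $w$ has at most $d$ elements outside $\{1,2\}$. It therefore misses one of the $d+1$ lists, say $\bj_a$. By reordering the two products we can write $w=y\,u_av_a^{-1}z$, where the supports of $y$ and $z$ miss $\bj_a$. Then the support of $u_av_a^{-1}=y^{-1}wz^{-1}$ misses $\bj_a$. This proves \eqref{eq:cocycle}.

Now choose $x\in K_I$, with $1,2\in I$, such that $t=x\tau x^{-1}$ is generic. Note that $\supp t\subseteq I$. Take $p\in P_C$ and a list $\bj$ outside $I$, and take $l$ outside $I$ and $\bj$. By \eqref{eq:action},
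\[
x\,p(1,\bj)\,x^{-1}=p'(i',\bj)=\bigl(p'(i',\bj)\,p'(l,\bj)^{-1}\bigr)\cdot p'(l,\bj).
\]
The first factor on the right lies in $M$. By \eqref{eq:cocycle}, its support meets $\supp t$ in at most one element, so it commutes with $t$ by \eqref{eq:star}. The second factor has support disjoint from $I$, so it also commutes with $t$.

Conjugating back by $x$, we find that $p(1,\bj)$ commutes with $(1\;2)$. This is impossible, because its support contains $1$ and not $2$.
\end{proof}

From now on we regard $K$ as a group of permutations of $P\times\N$. The support of $g$ is then the set of levels on which $g$ moves a point. Indeed, if $i\notin\supp g$, then $g\in K_I$ for some $I$ not containing $i$. Conversely, if $g$ fixes level $i$ pointwise, then it commutes with $(i\;j)$ for large $j$.

\subsection{The alternating quotients}\label{sec:quotient}

This subsection uses only that the action is faithful, that $\cS$ permutes the second coordinate, and that $K_J$ fixes every point outside $P\times J$.

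Call two points $\omega,\omega'$ \emph{inseparable} if $x\omega$ and $x\omega'$ lie on the same level for every $x\in K$. This is a $K$-invariant equivalence relation, and each class lies within one level. By invariance under $\cS$, the set of classes has the form $Q\times\N$, where $Q$ is a quotient of $P$. We use a bar for images in $\Sym(Q\times\N)$.

The transposition $\tau$ sends each point that it moves to a different class. By conjugation, we obtain:
\begin{equation}\label{eq:dagger}
\text{an element of $D$ that preserves a class fixes it pointwise.}
\end{equation}

\begin{lem}\label{lem:Q}
We have $|Q|\leq d$.
\end{lem}

\begin{proof}
Let $\omega_1,\dots,\omega_m$ be points of level $1$ in distinct classes. Choose $x\in K$ so that the points $x\omega_a$ occupy as many levels as possible. Suppose that two of them lie on the same level $i$. Some $y\in K_J$, with $i\in J$, sends these two to different levels. After conjugating $y$ by a permutation that fixes $i$, we may assume that $J$ contains no other occupied level. Then the points $yx\omega_a$ occupy more levels, a contradiction.

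So the points $x\omega_a$ lie on $m$ different levels. They are all moved by $x\tau x^{-1}$, and hence $m\leq d$.
\end{proof}

Thus $(\bar K_n)$ is a subtower of $(\cS_{kn})$ with $k=|Q|$. Its orbits have the form $Q_1\times\N,\dots,Q_s\times\N$. Put $k_i=|Q_i|$.

For a countably infinite set $\Omega$, let $\Alt(\Omega)$ be the simple group of even permutations that move finitely many points. We use three classical facts.
\begin{itemize}
\item A primitive group on $\Omega$ that contains a nontrivial permutation moving finitely many points contains $\Alt(\Omega)$. This is the theorem of Jordan and Wielandt \cite[Section 3.3]{DM96}.
\item Every isomorphism $\Alt(\Omega)\to\Alt(\Omega')$ is induced by a bijection $\Omega\to\Omega'$; see \cite[Section 8.2]{DM96}.
\item Consider a subgroup of a finite product of nonabelian simple groups that projects onto each factor. Either it is the whole product, or its projection to some pair of factors is the graph of an isomorphism. This is Scott's lemma \cite{Sco80}.
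\end{itemize}

\begin{prop}\label{prop:alt}
The group $\bar K$ contains $\prod_{i=1}^s\Alt(Q_i\times\N)$.
\end{prop}

\begin{proof}
Consider a $\bar K$-invariant partition of $Q_i\times\N$. If each block lies within one level, the elements of a block are inseparable, so the blocks are singletons. Otherwise some block contains $(q,a)$ and $(q',b)$ with $a\neq b$. Applying permutations that fix $a$, we see that this block is infinite. Each element of $\bar K$ moves finitely many points and so preserves the block, which must be the whole orbit.

The action on each orbit is therefore primitive. Hence the derived subgroup $\bar K'$ lies in $\prod_i\Alt(Q_i\times\N)$ and projects onto each factor.

If $\bar K'$ is not the whole product, there is a $\bar K'$-equivariant bijection $\beta$ between two distinct orbits. It is unique, since the alternating group has trivial centralizer. As $\bar K'$ is normal, $\beta$ is then $\bar K$-equivariant. In particular it commutes with $\cS$, so it preserves levels. Thus $x\omega$ and $x\beta(\omega)=\beta(x\omega)$ lie on the same level for all $x$. This contradicts the definition of $Q$.
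\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to replace $P$ by a finite set. Example~\ref{ex:slow} shows that bounded supports are not enough for this. We first isolate the obstruction, keeping the assumption of bounded supports and the notation of Section~\ref{sec:points}.

For $u\in\Sym(P)$ and $i\neq j$, let $t_{ij}(u)$ be the involution that exchanges $(p,i)$ and $(u(p),j)$ for all $p$, and fixes the other levels. For $n\geq3$, put
\[
U_n=\{u\in\Sym(P):\ \text{$u$ preserves each class and } t_{12}(u)\in D_n\},
\qquad U=\bigcup_nU_n .
\]

\begin{lem}\label{lem:U}
The $U_n$ form an increasing sequence of finite groups, and $|D_n|=|U_n|\,|\bar D_n|$. If $U_n\neq U_{n-1}$, then $[K_n:K_{n-1}]\geq2^{n-2}$.
\end{lem}

\begin{proof}
The identity $t_{23}(v)\,t_{12}(u)\,t_{23}(v)=t_{13}(vu)$ shows that the finite set $U_n$ is closed under products. It contains the identity, so it is a group. By \eqref{eq:dagger}, the fiber of $D_n\to\bar D_n$ over $\bar\tau$ consists of the $t_{12}(u)$ with $u\in U_n$. All the fibers have the same size, which gives the formula.

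Let $u\in U_n\setminus U_{n-1}$. For $i\leq n-2$, the element $w_i=t_{in}(u)\,(i\;n)$ of $K_n$ acts by $u^{-1}$ on level $i$, by $u$ on level $n$, and trivially elsewhere. For $A\subseteq[n-2]$, put $w_A=\prod_{i\in A}w_i$.

If $A\neq B$, the element $y=w_A^{-1}w_B$ acts trivially on level $n-1$ and by $u^{\pm1}$ on some level $i\leq n-2$. Hence $y\,(i\;\,n{-}1)\,y^{-1}=t_{n-1,i}(u^{\pm1})$, which is not in $D_{n-1}$. So $y\notin K_{n-1}$, and the $2^{n-2}$ elements $w_A$ lie in distinct cosets of $K_{n-1}$.
\end{proof}

\begin{prop}\label{prop:finite}
If $K$ has bounded supports and $U$ is finite, then $K$ satisfies (e). In particular, a saturated tower with bounded supports satisfies (e).
\end{prop}

\begin{proof}
Each element of $\bar D$ moves exactly $2|Q|$ points, so $\cS$ has finitely many orbits on $\bar D$. The fibers of $D\to\bar D$ have $|U|$ elements. Hence $\cS$ has finitely many orbits on $D$, and also on the set of pairs $(t,l)$ with $t\in D$ and $l\in\supp t$.

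Let $E$ be the set of maps $P\to P\times\N$ of the form $p\mapsto x(p,1)$, with $x\in K$. For large $l$ we have $x(p,1)=t(p,l)$, where $t=x\,(1\;l)\,x^{-1}$. So each element of $E$ comes from such a pair $(t,l)$, in a way compatible with $\cS$. It follows that $\cS$ has finitely many orbits on $E$. In particular, each orbit of $K$ on $P\times\N$ has the form $P'\times\N$ with $P'$ finite.

One orbit of $\cS$ on $E$ consists of the maps $p\mapsto(p,i)$. For every other orbit we can choose a witness, valid for all its elements $e$. The witness is either a point $p$ such that the first coordinate of $e(p)$ differs from $p$, or two points $p,p'$ such that $e(p)$ and $e(p')$ lie on different levels. Let $P_0$ be a finite nonempty set that contains all the witnesses and for which $P_0\times\N$ is $K$-invariant.

Suppose that $g\in K$ fixes $P_0\times\N$ pointwise. For each $i$, the map $p\mapsto g(p,i)$ belongs to $E$ and agrees with $p\mapsto(p,i)$ on $P_0$. By the choice of the witnesses, the two maps are equal. So $g=1$. Thus $K$ acts faithfully on $P_0\times\N$, which is (e).

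If $K$ is saturated, every $t_{12}(u)$ with $u\in U$ lies in the finite group $K_2$, so $U$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:poly}, condition (e) implies the others. We have also seen that (c) implies (b) and that (b) implies (a). So assume (a) or (d).

The group $K_{[n]\setminus[2]}$ centralizes $\tau$, so $|D_n|\leq[K_n:K_{n-2}]$. In both cases $|D_n|$ is therefore bounded by a polynomial. By Lemma~\ref{lem:supp}(5), the tower has bounded supports. By Proposition~\ref{prop:finite}, it suffices to show that the sequence $U_n$ stabilizes.

Under (d), this follows from the last assertion of Lemma~\ref{lem:U}.

Under (a), apply Proposition~\ref{prop:poly} to the tower $\bar K$. It shows that $|\bar D_n|$ is eventually polynomial. Then $|U_n|=|D_n|/|\bar D_n|$ is eventually a nonzero rational function of $n$, so $|U_{n+1}|/|U_n|$ tends to $1$. This ratio is an integer, so it equals $1$ for large $n$.
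\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:form}]
Apply Section~\ref{sec:quotient} to the action given by (e), in which $P$ is finite. The classes in the orbit $Q_i\times\N$ have a common size $a_i$. Numbering the elements of each class of $P$ embeds $K$ in the product of wreath products. The assertion about alternating groups follows from Proposition~\ref{prop:alt} and from Lemma~\ref{lem:sat} applied to $\bar K$.

By the proof of Proposition~\ref{prop:poly}, for large $n$ the index $[K_n:K_{n-1}]$ is the number of elements of $E_1$ with values in $P\times[n]$. The transitive $K$-set $E_1$ maps onto the corresponding set for $\bar K$. The fibers have a common finite size $a$, and the map preserves the set of levels that are used. By Proposition~\ref{prop:alt}, the target consists of all injections that send each $Q_i$ into $Q_i\times\N$. Therefore
\[
[K_n:K_{n-1}]=a\prod_{i=1}^s\frac{(k_in)!}{(k_i(n-1))!}
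\]
for large $n$, which gives the formula for $|K_n|$.
\end{proof}

\section{Applications}\label{sec:appl}

In this section the towers are saturated. We first describe what happens when polynomiality fails. We then characterize the two pairs whose double cosets are indexed by partitions.

\subsection{A gap between polynomial and exponential growth}

The next theorem shows that no intermediate behavior lies between the polynomial growth of the symmetric groups and the exponential growth of the linear groups.

\begin{theorem}\label{th:gap}
Let $K$ be a saturated tower. Either $K$ satisfies the conditions of Theorem~\ref{th:main}, or there is a constant $c>0$ such that
\[
|D_n|\geq c\,\frac{2^n}{\sqrt n}\qquad\text{for all } n\geq2.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:finite}, we may assume that supports in $D$ are unbounded. For $m\geq2$, let $K^{(m)}$ be the subgroup generated by the $K_I$ with $|I|=m$. It contains $\cS$, and the groups $K^{(m)}\cap K_n$ form a tower. Let $D^{(m)}$ be the class of $\tau$ in $K^{(m)}$, so that $D=\bigcup_mD^{(m)}$.

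We first show that supports are unbounded in a single $D^{(m)}$. Suppose that $K^{(m)}$ has bounded supports, and apply Section~\ref{sec:points} to it. Put $k=|Q|=\sum_ik_i$. By \eqref{eq:dagger}, the elements of $D^{(m)}$ have support of size at most $2k$.

By Proposition~\ref{prop:alt}, every permutation that acts on each $Q_i\times\N$ as a product of $k_i$ disjoint transpositions is conjugate to $\bar\tau$. At least $\prod_i\binom{3k_i}{2k_i}\geq3^k$ of these permutations move only points of the first three levels. By \eqref{eq:dagger} and saturation, their lifts to $D^{(m)}$ lie in $K_3$. Hence $3^k\leq|K_3|$, a bound that does not depend on $m$. If every $K^{(m)}$ had bounded supports, then so would $K$.

Fix $m$ such that supports in $D^{(m)}$ are unbounded. For $x\in K^{(m)}$ and $l\notin\supp x\cup\{1\}$, put
\[
t_l(x)=x\,(1\;l)\,x^{-1},\qquad s(x)=|\supp t_l(x)|.
\]
The number $s(x)$ does not depend on $l$. It is unbounded, because $x\tau x^{-1}=t_l(x)\,t_l(x\tau)\,t_l(x)$ for large $l$. We have $s(1)=2$. By Lemma~\ref{lem:supp}(4), we also have $|s(yx)-s(x)|\leq m$ when $y\in K_I$ and $|I|=m$. So $s$ takes a value in every interval of $m$ consecutive integers greater than $1$.

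For distinct large $l$ and $l'$, we have
\[
t_{l'}(x)\,t_l(x)\,t_{l'}(x)=(l\;l').
\]
The three factors are supported by $\supp t_l(x)\cup\{l,l'\}$. By saturation, and after conjugating by an element of $\cS$, the class $D_n$ therefore contains an element with support of size $s(x)$ whenever $n\geq s(x)+2$.

For large $n$, choose $x$ with $n/2\leq s(x)\leq n/2+m$. Lemma~\ref{lem:supp}(5) gives $|D_n|\geq\binom n{s(x)}\geq c\,2^n/\sqrt n$. Decreasing $c$ covers the remaining values of $n$.
\end{proof}

\begin{ex}
The base $2$ cannot be improved. Let $K_n$ be the semidirect product of $\cS_n$ with the group of graphs on $[n]$ under symmetric difference. This tower is saturated, and $|D_n|=\binom n2\,2^{n-2}$. Saturation cannot be dropped either: take $A_n$ cyclic of order $2^{\lfloor\sqrt n\rfloor}$ in Example~\ref{ex:slow}.
\end{ex}

\subsection{Pairs whose double cosets are indexed by partitions}

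Let $\mathrm p(n)$ be the number of partitions of $n$. The pairs $(\cS_n\times\cS_n,\diag\cS_n)$ and $(\cS_{2n},\cB_n)$ both have $\mathrm p(n)$ double cosets, given by the cycle type and by the coset type. This is the starting point of their relation with Schur functions and zonal polynomials \cite[Chapter VII]{Mac95}. We show that the count alone characterizes them. No commutativity is assumed.

\begin{theorem}\label{th:two}
Let $G$ be a saturated tower and $\Gamma$ a subgroup of $G_1$. Let $K_n\cong\Gamma\wr\cS_n$ be the subgroup generated by $\Gamma$ and $\cS_n$. Suppose that the number $N(n)$ of double cosets of $K_n$ in $G_n$ satisfies $N(n)\sim\mathrm p(n)$. Then, for all large $n$, the permutation group induced by $G_n$ on $G_n/K_n$ is one of the following:
\begin{enumerate}
\item $\cS_n\times\cS_n$, acting on $\cS_n$ by left and right multiplication;
\item $\cS_{2n}$, acting on the perfect matchings of $[2n]$.
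\end{enumerate}
\end{theorem}

\begin{proof}
We use some standard facts on partitions. The function $\mathrm p(n)$ grows faster than any polynomial, and $\mathrm p(n+1)/\mathrm p(n)\to1$. The number of cycle types of even permutations is at least $\mathrm p(n)/2$ and is asymptotic to $\mathrm p(n)/2$.

\emph{Step 1: the quotient.} We have $|G_n|\leq N(n)\,|K_n|^2\leq C^n\,n!^2$ for some constant $C$. If a conjugate of $\tau$ in $G$ has support of size $s$, then $[G_n:G_{n-2}]\geq\binom ns$ for large $n$. This gives $|G_n|\geq c^n\,n!^{s/2}$ for some $c>0$, so $s\leq4$. By Proposition~\ref{prop:finite}, the tower $G$ acts faithfully on $P\times\N$ with $P$ finite. We use the notation of Section~\ref{sec:quotient} for this action. The order formula of Theorem~\ref{th:form} gives $|Q|\leq2$.

If $|Q|=1$, then $G_n\leq\Sym(P)\wr\cS_n$. Each double coset contains an element of $\Sym(P)^n$, and hence its whole orbit under $\cS_n$. So $N(n)$ is bounded by a polynomial, which is excluded. Thus $|Q|=2$. Let $\bar N(n)\leq N(n)$ be the number of double cosets of $\bar K_n$ in $\bar G_n$. For large $n$ there are two cases.
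\begin{itemize}
\item The group $\bar G$ has one orbit, and $\bar G_n$ contains the alternating group of degree $2n$. If $\bar\Gamma$ were trivial, we would have $\bar N(n)\geq(2n)!/(2\,n!^2)$, which is too large. So $\bar\Gamma=\cS_2$, and $(\bar G_n,\bar K_n)=(\cS_{2n},\cB_n)$.
\item The group $\bar G$ has two orbits, and $\bar K_n=\diag\cS_n$. Then either $\bar G_n=\cS_n\times\cS_n$ for all large $n$, or $\bar G_n$ is the subgroup of pairs of equal sign for all large $n$.
\end{itemize}
In all cases $\bar N(n)\geq\mathrm p(n)/2$, and distinct double cosets of the quotient remain distinct when $n$ increases.

\emph{Step 2: an invariant of double cosets.} For $g\in G$, let
\[
W(g)=\{i\in\N:\ g^{-1}(i\;j)\,g\notin K\text{ for large }j\}\subseteq\supp g.
\]
The condition does not depend on $j$, provided that $j\notin\supp g\cup\{i\}$. Clearly $W(gu)=W(g)$ for $u\in K$, and $W(\sigma g)=\sigma W(g)$ for $\sigma\in\cS$.

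For $\gamma\in\Gamma$, let $\gamma_l$ be its copy on level $l$. If $i\neq l$ and $j$ is large, $\gamma_l$ commutes with $(i\;j)$. Moreover $\gamma_l^{-1}(l\;j)\gamma_l=\gamma_j(l\;j)\gamma_j^{-1}$, where $\gamma_j\in K$ commutes with $g$. Hence $W(\gamma_lg)=W(g)$. So $|W(g)|$ depends only on the double coset $KgK$. If $g$ and $h$ have disjoint supports, then $W(gh)=W(g)\sqcup W(h)$.

\emph{Step 3: the kernel.} We show that the kernel of $G\to\bar G$ lies in $K$. Suppose that $\beta\in G_m$ belongs to the kernel and not to $K$. It acts on each level $i$ by a permutation $\beta_i$ of $P$, and $\beta_i\notin\Gamma$ for some $i$. For this $i$ and large $j$, the element $\beta^{-1}(i\;j)\,\beta\,(i\;j)$ preserves the levels and acts on level $j$ by $\beta_i$. It is therefore not in $K$, so $W(\beta)\neq\emptyset$.

Choose elements $g\in G_{n-2m}$ whose images represent the $\bar N(n-2m)$ double cosets of the quotient. Multiply each of them by zero, one or two translates of $\beta$, placed on disjoint sets of levels in $[n]\setminus[n-2m]$. The resulting elements lie in distinct double cosets: the image in $\bar G_n$ determines $g$, and $|W|$ then determines the number of translates. Thus
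\[
N(n)\geq3\,\bar N(n-2m)\geq\tfrac32\,\mathrm p(n-2m),
\]
which contradicts $N(n)\sim\mathrm p(n)$.

An element of $K$ that fixes every level greater than $n$ pointwise lies in $K_n$. So the kernel of $G_n\to\bar G_n$ is contained in $K_n$. Hence $G_n/K_n=\bar G_n/\bar K_n$ and $N(n)=\bar N(n)$. This excludes the subgroup of pairs of equal sign, for which $\bar N(n)\sim\mathrm p(n)/2$.
\end{proof}

\section{Directions for future research}

Theorem~\ref{th:main} settles polynomiality in $n$ for towers. It does not classify the towers on the other side of the gap, such as $GL_n(\mathbb F_q)$. Supports are unbounded there, so the generic elements of Section~\ref{sec:points} do not exist.

\begin{que}
Which towers have structure coefficients that are polynomials in $n$ and in finitely many exponentials $q^n$?
\end{que}

Our proof also uses the subgroups $\cS_n$ at every step. It does not apply to the unitriangular groups, where only order-preserving relabelings of the coordinates are available.

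\begin{que}
Is there a version of Theorem~\ref{th:main} for sequences of finite groups with a block sum but without permutations of the blocks?
\end{que}

Finally, the two pairs of Theorem~\ref{th:two} give the values $\alpha=1$ and $\alpha=2$ of the Jack deformation of the structure coefficients. Goulden and Jackson \cite{GJ96} conjectured that the deformed coefficients are polynomials in $\alpha-1$ with nonnegative integer coefficients; see \cite{BD25} and \cite{Thi26} for recent work. We prove no case of this conjecture. Theorem~\ref{th:two} shows that no other value of $\alpha$ can come from a pair $(G_n,\Gamma\wr\cS_n)$ in a saturated tower.

\begin{thebibliography}{CHL85}

\bibitem[AC12]{AC12} K.~Aker and M.~B. Can. Generators of the Hecke algebra of $(S_{2n},B_n)$. \emph{Adv. Math.}, 231:2465--2483, 2012. Corrigendum by M.~B. Can and \c S.~\"Ozden, arXiv:1407.3700.

\bibitem[BD25]{BD25} H.~Ben Dali. A formula for the Jack super nabla operator. arXiv:2509.18625, 2025.

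\bibitem[CHL85]{CHL85} G.~Cherlin, L.~Harrington and A.~H. Lachlan. $\aleph_0$-categorical, $\aleph_0$-stable structures. \emph{Ann. Pure Appl. Logic}, 28:103--135, 1985.

\bibitem[DF16]{DF16} M.~Do\l\k ega and V.~F\'eray. Gaussian fluctuations of Young diagrams and structure constants of Jack characters. \emph{Duke Math. J.}, 165:1193--1282, 2016.

\bibitem[DM96]{DM96} J.~D. Dixon and B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.

\bibitem[FH59]{FH59} H.~K. Farahat and G.~Higman. The centres of symmetric group rings. \emph{Proc. Roy. Soc. London A}, 250:212--221, 1959.

\bibitem[GJ96]{GJ96} I.~P. Goulden and D.~M. Jackson. Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions. \emph{Trans. Amer. Math. Soc.}, 348:873--892, 1996.

\bibitem[Gro81]{Gro81} M.~Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES}, 53:53--78, 1981.

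\bibitem[IK99]{IK99} V.~Ivanov and S.~Kerov. The algebra of conjugacy classes in symmetric groups, and partial permutations. \emph{Zap. Nauchn. Sem. POMI}, 256:95--120, 1999.

\bibitem[KR21]{KR21} A.~S. Kannan and C.~Ryba. Stable centres II: finite classical groups. Preprint, 2021.

\bibitem[Mac85]{Mac85} H.~D. Macpherson. Orbits of infinite permutation groups. \emph{Proc. London Math. Soc.}, 51:246--284, 1985.

\bibitem[Mac95]{Mac95} I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Oxford University Press, second edition, 1995.

\bibitem[M\'el14]{Mel14} P.-L. M\'eliot. Partial isomorphisms over finite fields. \emph{J. Algebraic Combin.}, 40:83--136, 2014.

\bibitem[\"Ozd19]{Ozd19} \c S.~\"Ozden. Stability of the Hecke algebra of wreath products. arXiv:1910.10480, 2019.

\bibitem[Pit13]{Pit13} A.~M. Pitts. \emph{Nominal Sets}. Cambridge University Press, 2013.

\bibitem[RW17]{RW17} O.~Randal-Williams and N.~Wahl. Homological stability for automorphism groups. \emph{Adv. Math.}, 318:534--626, 2017.

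\bibitem[Ryb21]{Ryb21} C.~Ryba. Stable centres I: wreath products. arXiv:2107.03752, 2021.

\bibitem[Sco80]{Sco80} L.~L. Scott. Representations in characteristic $p$. In \emph{The Santa Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. 37, pages 319--331, 1980.

\bibitem[Thi26]{Thi26} J.-Y. Thibon. An operator $b$-positivity conjecture for Jack characters. arXiv:2611.26439, 2026.

\bibitem[Tou14]{Tou14} O.~Tout. \emph{Polynomialit\'e des coefficients de structure des alg\`ebres de doubles-classes}. PhD thesis, Universit\'e de Bordeaux, 2014.

\bibitem[Wan04]{Wan04} W.~Wang. The Farahat--Higman ring of wreath products and Hilbert schemes. \emph{Adv. Math.}, 187:417--446, 2004.

\end{thebibliography}

\end{document}
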